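\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathbf{g}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\We}{\mathcal{W}}
\newcommand{\WeD}{\widehat{\mathcal{W}}}
\newcommand{\GD}{\widehat{G}}
\newcommand{\hw}{\hat{w}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\End}{\mbox{}\hfill$\square$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}

\begin{document}

\title{Obtaining the extended Bruhat orders of the Weyl monoid from computations in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
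\maketitle

\begin{abstract}\noindent
A symmetrizable Kac-Moody group is the unit group of a monoid whose Bruhat and Birkhoff cells are indexed by the
Weyl monoid. C. Mokler described the closures of these cells in terms of the Bruhat order of the Weyl group.
We give a short proof of his theorem in its full generality, based on one identity in $SL(2)$ and on writing the
idempotents as limits of cocharacters. The proof uses neither the Kostant cones and their weight polytopes, nor the
closure relations in the Kac-Moody group, which come out as a special case. It also shows quickly that the closure
relations are orders, and that the cells are principal open in their closures.
\end{abstract}

\section*{Introduction}

Let $G$ be a symmetrizable Kac-Moody group with Weyl group $\We$ and opposite Borel subgroups $B=B^+$, $B^-$.
The matrix coefficients of the integrable highest weight modules define a Zariski topology on $G$. For this topology
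V. Kac and D. Peterson proved in \cite{KP2} that
\begin{equation}\label{KP}
  \ov{B^\pm wB^\pm}=\bigcup_{w'\leq w}B^\pm w'B^\pm\;,\qquad \ov{B^-wB}=\bigcup_{w'\geq w}B^-w'B\;.
\end{equation}
In \cite{M1} C. Mokler enlarged $G$ to a monoid $\GD$, by adjoining an idempotent for every face of the Tits cone.
For any two signs $\eps,\delta$ this monoid is the disjoint union of the cells $B^\eps\hw B^\delta$, where $\hw$ runs
through the Weyl monoid $\WeD$. The main result of \cite{M2}, Theorem 2.3 there, extends (\ref{KP}) to $\GD$. It is
stated below as Theorem \ref{main}. The maximal chains of the resulting orders are studied in \cite{M3}.

\medskip
The finite dimensional models of this theorem are older. L. E. Renner established the Bruhat decomposition of a
reductive algebraic monoid, together with a monoid version of a Tits axiom, \cite{Re1}, \cite{Re2}. The closure relation
of its cells was found by E. A. Pennell, M. S. Putcha, and L. E. Renner in \cite{PePuRe}. T. A. Springer treated the
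wonderful compactification in \cite{Sp}, building on work of M. Brion, \cite{Br}. These articles rely on finite
dimensional algebraic geometry.

For $\GD$ the only proof we know is that of \cite{M2}. To show that the combinatorial condition is necessary, it lets
$\GD$ act on a Kostant cone and keeps track of the vertices of the weight polytopes of its vectors. This depends on the
description of these polytopes in \cite{KP1}. To show that the condition is sufficient, it adapts \cite{PePuRe},
taking (\ref{KP}) and the closure of the maximal torus as known.

\medskip
In this article we prove the theorem without these tools. The main point is that the whole necessity part follows
from the elementary inclusion
\[
   \hw By\;\subseteq\;\bigcup_{z\leq y}B^\eps\hw zB\qquad(\hw\in\WeD,\;y\in\We)\;,
\]
applied twice. The first application produces the auxiliary element of the Weyl group which appears in the theorem,
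and one of the two inequalities. The second gives the other inequality. Section \ref{S2} proves this inclusion and two
other lemmas. Section \ref{S3} deduces the theorem, which contains (\ref{KP}), and then also Theorems 2.4 and 2.5 of
\cite{M2}.

\medskip
The simplification lies in the route, and the single ingredients have known sources. For a simple reflection $y$ the
inclusion above is a weak form of the Tits axiom for monoids. A sharp form is Theorem 3.4 of \cite{M2}, where it is not
applied to closures. Its iteration along a reduced word is classical for Tits systems, \cite{Bo}. The statements of
Lemma \ref{idem} are contained in \cite{M1}; we prove them by the cocharacter argument familiar from group embeddings,
compare \cite{Br}. Lemma \ref{down} is the classical easy half of (\ref{KP}). The matrix coefficient with which we test
closures is the one chosen in \cite{M2}, and our sufficiency part condenses the argument of \cite{PePuRe} and
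\cite{M2}. All of this is proved below. No result of \cite{M2} is assumed.

\tableofcontents

\section{Preliminaries}

We fix the notation and list the facts which we quote. For Kac-Moody algebras see \cite{K}, for the Bruhat order
\cite{BjBr}, for the group \cite{KP3} and \cite{MoPi}, and for the construction of the monoid \cite{M1}.
The ground field $\F$ is any field of characteristic $0$.

\head{The Kac-Moody algebra and the Weyl group:}
Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. Fix a simply connected minimal free
realization, with dual lattices $H$ and $P$, coroots $h_i\in H$, roots $\al_i\in P$, and fundamental weights
$\La_i\in P$. Thus $\al_j(h_i)=a_{ij}$ and $\La_j(h_i)=\delta_{ij}$. Let $\g$ be the Kac-Moody algebra and $\We$ its
Weyl group. Write $\sigma_\beta$ for the reflection in a real root $\beta$, and $\sigma_i:=\sigma_{\al_i}$.

The Bruhat order is generated by the relations $b\sigma_\beta<b$, where $b\in\We$ and $\beta$ is a positive real root
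with $b\beta<0$. Equivalently, $a\leq b$ if $a$ is the product of a subword of a given reduced word of $b$. This order
is invariant under inversion. We let $\leq_+$ stand for $\leq$, and $\leq_-$ for $\geq$.

For $J\subseteq I$ the coset $a\We_J$ has a least element $a^J$, and $a\leq b$ implies $a^J\leq b^J$. The set $\We^J$
of these least elements consists of the $a$ with $a\al_j>0$ for all $j\in J$. For the cosets $\We_Ja$ we write
${}^Ja$ and ${}^J\We$, so that $({}^Ja)^{-1}=(a^{-1})^J$.

\head{The Tits cone:}
Let $\ov{C}\subseteq P\otimes\R$ be the set of dominant elements, and $X:=\We\ov{C}$ the Tits cone. Each $\We$-orbit in
$X$ contains exactly one dominant element $\la$, whose stabilizer is generated by the $\sigma_i$ with $\la(h_i)=0$.
A set $\Th\subseteq I$ is {\it special} if it has no connected component of finite type. Put
$\Th^\bot:=\{j\in I\mid a_{ij}=0\text{ for all }i\in\Th\}$. The faces of $X$ are the $\We$-translates of the sets
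\begin{equation}\label{face}
  R(\Th):=\{\la\in X\mid \la(h_i)=0\text{ for all }i\in\Th\}=\We_{\Th^\bot}\bigl(R(\Th)\cap\ov{C}\bigr)\;,
  \quad\Th\text{ special}.
\end{equation}

\head{The group $G$ and the monoid $\GD$:}
Let $V$ be the direct sum of the irreducible highest weight modules $L(\La)$, $\La\in P\cap\ov{C}$. Its weights lie in
$X$. The monoid $\GD$ is generated by the following operators on $V$:
\begin{itemize}
\item $t_h(s)$ for $h\in H$, $s\in\F^\times$, which acts on $V_\la$ by $s^{\la(h)}$. These generate the torus $T$.
\item The elements of the root groups $U_\beta:=\exp(\g_\beta)$, $\beta$ a real root.
\item $e(R)$ for a face $R$ of $X$, which fixes $V_\la$ pointwise if $\la\in R$, and kills it otherwise.
\end{itemize}
The first two kinds generate $G$. The group $B^\pm$ is generated by $T$ and the $U_{\pm\beta}$, $\beta>0$.

For a positive real root $\beta$ there is a homomorphism $SL(2,\F)\to G$, which maps the upper and lower unitriangular
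matrices onto $U_\beta$ and $U_{-\beta}$, and the diagonal matrices into $T$. Let $n_\beta$ be the image of
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The torus, the $n_\beta$, and the $e(R)$ generate a monoid
$\widehat{N}$. The cosets $\hat{n}T=T\hat{n}$, $\hat{n}\in\widehat{N}$, form the {\it Weyl monoid} $\WeD$.
{\it We always regard the elements of $\WeD$ as subsets of $\GD$.}

The Weyl group is contained in $\WeD$ by $\sigma_\beta=n_\beta T$. For $a\in\We$ we have $aV_\la=V_{a\la}$ and
$aU_\beta=U_{a\beta}\,a$. Every element of $\WeD$ is of the form $a\,e_\Th b$, where $a,b\in\We$, $\Th$ is special, and
$e_\Th:=e(R(\Th))T$. The following rules hold:
\begin{equation}\label{rules}
\begin{gathered}
  ue_\Th=e_\Th=e_\Th u\quad(u\in\We_\Th)\;,\qquad ue_\Th=e_\Th u\quad(u\in\We_{\Th^\bot})\;,\\
  e_{\Th'}e_\Th=e_\Th\quad(\Th\supseteq\Th')\;.
\end{gathered}
\end{equation}
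From the BN-pair of $G$ we need only the standard inclusion
\begin{equation}\label{BN}
  B\sigma_i\;\subseteq\;U_{\al_i}\sigma_iB\qquad(i\in I)\;.
\end{equation}

\head{The Zariski topology:}
Fix a nondegenerate symmetric contravariant form $\langle\;,\;\rangle$ on $V$. Distinct weight spaces are orthogonal.
Taking adjoints is an involutive anti-automorphism $*$ of $\GD$, with $(B^\pm)^*=B^\mp$ and
$(a\,e_\Th b)^*=b^{-1}e_\Th a^{-1}$. The functions $g\mapsto\langle v,gv'\rangle$, $v,v'\in V$, span an algebra, whose
zero sets are the closed subsets of $\GD$. Clearly $*$ and all left and right translations are continuous. Hence
\begin{equation}\label{cont}
  M_1\,\ov{M}\,M_2\;\subseteq\;\ov{M_1MM_2}\qquad(M_1,M,M_2\subseteq\GD)\;.
\end{equation}
Call $\gamma:\F\to\GD$ a {\it polynomial curve} if $\gamma(s)v$ is polynomial in $s$ for every $v\in V$. Since $\F$ is
infinite, such a curve satisfies $\gamma(0)\in\ov{\gamma(\F^\times)}$.

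\section{Computations in rank one}\label{S2}

We first determine how a single root group meets an idempotent.

\begin{Lemma}\label{idem}
Let $\Th$ be special.\\
{\bf a)} We have $e_\Th\subseteq\ov{T}$.\\
{\bf b)} Let $\beta$ be a positive real root. If $\beta\in\sum_{j\in\Th\cup\Th^\bot}\Z\al_j$, then
$U_{\pm\beta}\,e_\Th=e_\Th U_{\pm\beta}$. Otherwise $U_\beta\, e_\Th=e_\Th=e_\Th U_{-\beta}$.
\end{Lemma}

\Proof
As $\Th$ has no component of finite type, there are positive integers $m_i$, $i\in\Th$, with
$\sum_{i\in\Th}m_ia_{ij}\leq0$ for all $j\in\Th$, see \cite{K}, Theorem 4.3. Put $h:=\sum_{i\in\Th}m_ih_i$. Then
$\al_j(h)\leq0$ for all $j\in I$, and $\al_j(h)<0$ for $j\notin\Th\cup\Th^\bot$. So every weight
$\la=\La-\sum_jk_j\al_j$ of $L(\La)$ satisfies $\la(h)\geq0$.

We claim that $\la(h)=0$ if and only if $\la\in R(\Th)$. The `if' part is clear. Let $\la(h)=0$. Then $\La(h_i)=0$ for
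$i\in\Th$, and $k_j=0$ for $j\notin\Th\cup\Th^\bot$. For $i\in\Th$ the space $\g_{-\al_i}$ kills the highest weight
vector, and commutes with the $\g_{-\al_j}$, $j\in\Th^\bot$. Therefore also $k_i=0$ for $i\in\Th$, and $\la\in R(\Th)$
follows.

Thus the eigenvalues of $h$ on $V$ are nonnegative integers, and $e(R(\Th))$ is the projection onto the eigenspace of
the eigenvalue $0$. So $t_h(s)$ extends to a polynomial curve with value $e(R(\Th))$ at $s=0$, which gives a).
For b) note that $\g_{\pm\beta}$ shifts the eigenvalues by $\pm\beta(h)$. If $\beta(h)=0$, then $\g_{\pm\beta}$ commutes
with the projection. If $\beta(h)<0$, then $\g_\beta\, e(R(\Th))=0=e(R(\Th))\,\g_{-\beta}$. This settles all roots
except those in $\sum_{j\in\Th}\Z\al_j$, because the support of a root is connected. For such a root no two weights of
$L(\La)$ in $R(\Th)$ differ by $\beta$, since these weights lie in $\La-\sum_{j\in\Th^\bot}\Z\al_j$. Hence $\g_\beta$,
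which does not raise eigenvalues, kills the image of the projection. The coroot of $\beta$ kills it as well, and by
$\mathfrak{sl}_2$-theory so does $\g_{-\beta}$. Thus $U_{\pm\beta}\,e_\Th=e_\Th$, and applying $*$ gives
$e_\Th U_{\pm\beta}=e_\Th$.
\End

The next two lemmas both come from the identity
\[
  \begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}
  =\begin{pmatrix}1&0\\s^{-1}&1\end{pmatrix}\begin{pmatrix}-s&1\\0&-s^{-1}\end{pmatrix}\qquad(s\in\F^\times)\;,
\]
which shows for every positive real root $\beta$ that
\begin{equation}\label{sl2}
  (U_\beta\setminus\{1\})\,\sigma_\beta\;\subseteq\;U_{-\beta}B\;.
\end{equation}

\begin{Lemma}\label{exch}
For $\hw\in\WeD$, $y\in\We$, and $\eps\in\{+,-\}$ we have
\[
   \hw By\;\subseteq\;\bigcup_{z\leq y}B^\eps\hw zB\;.
\]
\end{Lemma}

\Proof
Let $i\in I$. Write $\hw=a\,e_\Th b$, and let $\beta$ be the positive one of the roots $\pm b\al_i$. The two sets
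$\hw U_{\pm\al_i}$ are, in some order, the sets $a\,e_\Th U_{\pm\beta}\,b$. By Lemma \ref{idem} b) either they are the
sets $U_{\pm a\beta}\,\hw$, or one of them is $\hw$. In both cases one of them lies in $B^\eps\hw$. By (\ref{BN}) and
(\ref{sl2}),
\[
  \hw B\sigma_i\;\subseteq\;\hw U_{\al_i}\sigma_iB\;\subseteq\;\hw\sigma_iB\,\cup\,\hw U_{-\al_i}B\;.
\]
Use the middle term if $\hw U_{\al_i}\subseteq B^\eps\hw$, and the last term otherwise. This gives
\[
  \hw B\sigma_i\;\subseteq\;B^\eps\hw\sigma_iB\,\cup\,B^\eps\hw B\;.
\]
Apply this successively to the letters of a reduced word of $y$. Each letter is either kept or dropped, so only
elements $z\leq y$ occur.
\End

\begin{Lemma}\label{down}
If $a,b\in\We$ and $a\leq_\eps b$, then $a\subseteq\ov{B^\eps bB}$.
\end{Lemma}

\Proof
By (\ref{cont}) the conclusion is a transitive relation. So we may assume $a=b\sigma_\beta$, where $\beta>0$ and the
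root $-b\beta$ has the sign $\eps$. As $U_\beta n_\beta$ is a polynomial curve, (\ref{sl2}) gives
$\sigma_\beta\subseteq\ov{U_{-\beta}B}$. Hence
$a\subseteq\ov{bU_{-\beta}B}=\ov{U_{-b\beta}\,bB}\subseteq\ov{B^\eps bB}$.
\End

\section{Closure relations of the Bruhat and Birkhoff cells}\label{S3}

We use the conventions of \cite{M2}.

\begin{Def}
Let $\hw,\hw'\in\WeD$. Write $\hw\leq_{\eps\eps}\hw'$ if $B^\eps\hw B^\eps\subseteq\ov{B^\eps\hw'B^\eps}$, and
$\hw\geq_{-+}\hw'$ if $B^-\hw B\subseteq\ov{B^-\hw'B}$. An expression $\hw=w_1e_\Th w_2$ is called
\begin{center}
\begin{tabular}{ll}
 a normal form I  & if $w_1\in\We^\Th$ and $w_2\in{}^{\Th\cup\Th^\bot}\We$,\\
 a normal form II & if $w_1\in\We^{\Th\cup\Th^\bot}$ and $w_2\in{}^\Th\We$.
\end{tabular}
\end{center}
\end{Def}

\noindent{\bf Remark:} Every element $a\,e_\Th b$ has a normal form I. Indeed, write $b=uw_2$ with
$u\in\We_{\Th\cup\Th^\bot}$ and $w_2\in{}^{\Th\cup\Th^\bot}\We$. Then $a\,e_\Th b=(au)^\Th e_\Th w_2$ by (\ref{rules}).
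The involution $*$ interchanges the two normal forms. We do not need their uniqueness.

\begin{Theorem}[Mokler]\label{main}
Let $\hw=w_1e_\Th w_2$ and $\hw'=w_1'e_{\Th'}w_2'$.\smallskip\\
{\bf 1a)} For two normal forms I these conditions are equivalent:\\
(i) $\hw\leq_{++}\hw'$.\\
(ii) $\Th\supseteq\Th'$, and $w_1\leq(w_1'w)^\Th$, $w_2\geq{}^\Th(w^{-1}w_2')$ for some $w\in\We_{\Th'^\bot}$.\\
(iii) $\Th\supseteq\Th'$, and $w_1\leq w_1'w$, $w_2\geq w^{-1}w_2'$ for some $w\in\We_{\Th'^\bot}\We_\Th$.\smallskip\\
{\bf 1b)} For two normal forms II these conditions are equivalent:\\
(i) $\hw\leq_{--}\hw'$.\\
(ii) $\Th\supseteq\Th'$, and $w_1\geq(w_1'w)^\Th$, $w_2\leq{}^\Th(w^{-1}w_2')$ for some $w\in\We_{\Th'^\bot}$.\\
(iii) $\Th\supseteq\Th'$, and $w_1\geq w_1'w$, $w_2\leq w^{-1}w_2'$ for some $w\in\We_{\Th'^\bot}\We_\Th$.\smallskip\\
{\bf 2)} For two normal forms I, or two normal forms II, these conditions are equivalent:\\
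(i) $\hw\geq_{-+}\hw'$.\\
(ii) $\Th\supseteq\Th'$, and $w_1\geq(w_1'w)^\Th$, $w_2\geq{}^\Th(w^{-1}w_2')$ for some $w\in\We_{\Th'^\bot}$.
\end{Theorem}

\Proof
The homeomorphism $*$ maps $B^\eps\hw B$ onto $B^-\hw^*B^{-\eps}$, and turns the assertions on normal forms I into those
on normal forms II. So let
\[
  \hw=x\,e_\Th\,y^{-1}\qquad\text{and}\qquad\hw'=x'e_{\Th'}\,y'^{-1}
\]
be normal forms I. In particular $x\in\We^\Th$ and $y\in\We^{\Th\cup\Th^\bot}$.

Choose $\La\in P\cap\ov{C}$ with stabilizer $\We_\Th$, for example $\sum_{i\in I\setminus\Th}\La_i$. Let $v$ be a highest
weight vector of $L(\La)$, and put
\[
  D:=\{\,g\in\GD\mid\langle v,gv\rangle\neq0\,\}\;.
\]
This set is open, it contains $e_\Th$, and $B^-DB=D=D^*$. An element of $\We$ meets $D$ only if it fixes $\La$, that is,
only if it lies in $\We_\Th$. For $\eps\in\{+,-\}$ we show the equivalence of:
\begin{itemize}
\item[(C1)] $\hw\subseteq\ov{B^\eps\hw'B}$.
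\item[(C2)] $B^\eps\hw'B$ meets $xDy^{-1}$.
\item[(C3)] $\Th\supseteq\Th'$, and $x\leq_\eps(x'w)^\Th$, $(y'w)^\Th\leq y$ for some $w\in\We_{\Th'^\bot}$.
\end{itemize}
Here (C1) and (C3) are (i) and (ii) of 1a) if $\eps=+$, and of 2) if $\eps=-$. We will use twice that by (\ref{rules}),
for $\Th\supseteq\Th'$ and $w\in\We_{\Th'^\bot}$,
\begin{equation}\label{key}
   \hw'z\,e_\Th\;=\;x'e_{\Th'}\,w\,e_\Th\;=\;(x'w)^\Th e_\Th\qquad\text{for all }z\in y'w\We_\Th\;.
\end{equation}

\head{(a)} (C1) implies (C2), because $xDy^{-1}$ is an open set containing $\hw$.

\head{(b)} Assume (C2), so that $x^{-1}B^\eps\hw'By$ meets $D$. By Lemma \ref{exch} there is $z\leq y$ such that
$x^{-1}B^\eps\hw'z$ meets $D$. Then $\hw'z$ does not kill $v$, which means $y'^{-1}z\La\in R(\Th')$. By (\ref{face}) we
can write $y'^{-1}z\La=w\mu$ with $w\in\We_{\Th'^\bot}$ and $\mu\in R(\Th')$ dominant. Necessarily $\mu=\La$. Hence
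$\Th\supseteq\Th'$ and $z\in y'w\We_\Th$, and therefore $(y'w)^\Th\leq z\leq y$.

Put $c:=(x'w)^\Th$. Applying (\ref{key}) to $v$ gives $\hw'zv=cv$, so $x^{-1}B^\eps c$ meets $D$. Let $(a,b):=(x,c)$ if
$\eps=+$, and $(a,b):=(c,x)$ if $\eps=-$. Since $D^*=D$, in both cases $a^{-1}Bb$ meets $D$. By Lemma \ref{exch}, now
with the sign $-$, there is $u\leq b$ such that $a^{-1}u$ meets $D$. Thus $u\in a\We_\Th$, and $a\in\We^\Th$ yields
$a\leq u\leq b$. This is $x\leq_\eps c$, and (C3) holds.

\head{(c)} Assume (C3), and put $c:=(x'w)^\Th$, $z:=(y'w)^\Th$. Consider the closed set
\[
  Z:=\{\,g\in\GD\mid g\,e_\Th y^{-1}\subseteq\ov{B^\eps\hw'B}\,\}\;.
\]
We have to show $x\subseteq Z$. For a positive real root $\beta$, Lemma \ref{idem} b) and $y\in\We^{\Th\cup\Th^\bot}$
show that $U_\beta\,e_\Th y^{-1}$ is either $e_\Th y^{-1}$, or $e_\Th y^{-1}U_{y\beta}$ with $y\beta>0$. Hence
$Be_\Th y^{-1}\subseteq e_\Th y^{-1}B$, and so $B^\eps ZB=Z$. Moreover $\hw'By\subseteq Z$, because
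$y\,e_\Th y^{-1}\subseteq\ov{T}$ by Lemma \ref{idem} a). Now Lemma \ref{down} gives
\[
  \hw'z\;\subseteq\;\hw'\,\ov{ByB}\;\subseteq\;Z\;.
\]
By (\ref{key}) this says $c\subseteq Z$. Using Lemma \ref{down} again, $x\subseteq\ov{B^\eps cB}\subseteq Z$. So (C1)
holds.

\head{(d)} It remains to compare (ii) and (iii) of 1a). If $w$ satisfies (C3) for $\eps=+$, choose $u\in\We_\Th$ with
$y'wu=(y'w)^\Th$. Then $y'wu\leq y$ and $x\leq(x'w)^\Th\leq x'wu$, so $wu$ satisfies (iii). Conversely, let
$x\leq x'wu$ and $y'wu\leq y$ with $w\in\We_{\Th'^\bot}$, $u\in\We_\Th$. Then $x=x^\Th\leq(x'w)^\Th$ and
$(y'w)^\Th\leq y'wu\leq y$.
\End

\begin{Cor}\label{order}
Each of $\leq_{++}$, $\leq_{--}$, $\leq_{-+}$ is a partial order on $\WeD$, and restricts to the Bruhat order on $\We$.
\end{Cor}

\Proof
In view of $*$ it is enough to consider the relation (C1), which is reflexive and transitive. Suppose that (C3) holds in
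both directions. Then $\Th=\Th'$. Since $(y'w)^\Th$ lies in $y'\We_{\Th\cup\Th^\bot}$, we have $y'\leq(y'w)^\Th\leq y$,
and by symmetry these three elements are equal. So $w\in\We_\Th$ and $x\leq_\eps x'$. By symmetry $x=x'$.

For $\hw,\hw'\in\We$ we have $\Th=\Th'=\emptyset$ and $y=y'=1$. Then (C3) forces $w=1$, and reads $x\leq_\eps x'$.
\End

The set $xDy^{-1}$ is the principal open set of the matrix coefficient $g\mapsto\langle v_x,gv_y\rangle$, where
$v_x\in xv$ and $v_y\in yv$. It cuts the cell out of its closure. Only here do we use that the cells cover $\GD$,
\cite{M1}.

\begin{Cor}
For a normal form I, $\hw=x\,e_\Th\,y^{-1}$, and $\eps\in\{+,-\}$ we have
\[
  \ov{B^\eps\hw B}\,\cap\,xDy^{-1}\;=\;B^\eps\hw B\;.
\]
Hence the cells $B\hw B$, $B^-\hw B$, and by $*$ also the cells $B^-\hw B^-$, are principal open in their closures.
\end{Cor}

\Proof
A cell $B^\eps\hw'B$ which meets the left side lies in $\ov{B^\eps\hw B}$. It also satisfies (C2), and thus (C1). So
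$\hw'=\hw$ by Corollary \ref{order}.

Conversely, an element of $y^{-1}Byv$ is a nonzero multiple of $v$ plus vectors of weights $\La-\gamma$ with $\gamma>0$
and $y\gamma<0$. As $y\in\We^{\Th\cup\Th^\bot}$, such a $\gamma$ involves some $\al_j$ with $j\notin\Th\cup\Th^\bot$. By
the proof of Lemma \ref{idem} this implies $\La-\gamma\notin R(\Th)$. So $\hw Byv\subseteq\F^\times xv$. Since $B^\eps$
acts triangularly with respect to the weights, $x^{-1}B^\eps x\subseteq D$. Hence $x^{-1}B^\eps\hw By\subseteq D$.
\End

\end{document}
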